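\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\gg{\mathfrak{g}}
\def\gk{\mathfrak{k}}
\def\gl{\mathfrak{l}}
\def\gs{\mathfrak{s}}
\def\gt{\mathfrak{t}}
\def\gu{\mathfrak{u}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{Koszul Homology and the Borel -- de Siebenthal Discrete Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_0$ be a real simple Lie group that has a compact Cartan subgroup
and is not of hermitian type. A theorem of \O rsted and Wolf describes its
Borel -- de Siebenthal discrete series as Dolbeault cohomology, lists the
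$K_0$--types, and shows that these representations are admissible for one
simple factor of $K_0$. We give a short proof of the whole theorem,
including the cohomological realization. The coinvariants of a
Harish--Chandra module under the center of a two--step nilradical form a
module over a polynomial ring, and the theorem comes down to counting
dimensions in its Koszul complex. No realization theorem, vanishing theorem
on the flag domain, or form of Blattner's formula is assumed.
\end{abstract}

\section{Introduction}\label{sec1}

Harish--Chandra's holomorphic discrete series has a transparent
$K_0$--spectrum: it is the lowest $K_0$--type tensored with a symmetric
algebra. Gross and Wallach \cite{GW} found an analogue for the scalar
quaternionic discrete series. \O rsted and Wolf \cite[\S5]{OW} extended it
to every positive system with a single noncompact simple root, and to vector
bundles. Their representations act on the cohomology $H^s(D,\cO(\E_\gamma))$
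of a flag domain $D$. If $Y\subset D$ is the maximal compact subvariety,
$s$ its dimension and $V$ its normal space, the $K_0$--spectrum is
$$
\sum_{m\geqq0}H^s\bigl(Y,\cO(\E_\gamma\otimes S^m(V^*))\bigr).
$$

The proof in \cite{OW} filters sections by their order of vanishing along
$Y$. It rests on the general vanishing and realization theorems of Schmid
and Wolf for cohomology on $D$, and it appeals to the arguments of \cite{GW}
to recover that cohomology from the filtration. A second route is to
identify the cohomology with a derived functor module by Wong's theorem
\cite{Wo}, identify that module with a discrete series representation
\cite{KV}, and apply Blattner's formula \cite{HS,KV}. As Paul, Raghavan and
Sankaran \cite{PRS} point out, essentially the same $K_0$--spectrum occurs in
an algebraic construction of Parthasarathy \cite{P}, and the admissibility
is also a case of Kobayashi's criterion \cite{Kb}. See \cite{CMP} for the
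$K_0$--spectra of a related family.

The proof given here uses none of those results. It quotes the theorems of
Bott--Kostant and Casselman--Osborne, and the textbook parameterization of
the discrete series that is also recalled in \cite{OW}. We write down a
$(\gg,K)$--module $M$ by generators and relations of degree one, and show
that $H^s(D,\cO(\E_\gamma))$ is the space of homomorphisms from $M$ to
$C^\infty(G_0)$. The relations bound the $K_0$--types of $M$ from above.
A dimension count shows that a discrete series quotient of $M$ already
attains the bound. This gives irreducibility, the realization and the
$K_0$--spectrum at one stroke. The same collapsing spectral sequence serves
for both the Dolbeault cohomology and the dimension count.

The individual tools are old. The module $M$ is the algebraic form of the
first order system in Schmid's thesis \cite{S1}; see also Yamashita \cite{Y}.
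The upper bound is that of Schmid and of Hotta and Parthasarathy \cite{HP},
whose work is the closest to ours in method. They keep the parameter away
from the walls, and the point here is that the Borel -- de Siebenthal
chamber requires no such restriction. Combining a Hochschild--Serre spectral
sequence with the theorems of Kostant and Casselman--Osborne is a technique
of Schmid \cite{S2} and Vogan \cite{V}. The root inequality in Lemma
\ref{dominance}, and the use of the center of $L_0$ to separate the
summands, come from \cite{OW}.

Section \ref{sec2} fixes notation and states the quoted results. Section
\ref{sec3} turns the negativity hypothesis into the collapse of the spectral
sequence. Section \ref{sec4} determines $M$. Section \ref{sec5} computes the
Dolbeault cohomology and ends with the main result, Theorem \ref{main}.

\section{Notation and the Basic Grading}\label{sec2}

We follow the notation of \cite{OW}; dropping a subscript $0$ means
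complexification. Let $G_0$ be a connected, simply connected, noncompact
real simple Lie group, not of hermitian type, with maximal compact subgroup
$K_0$ and Cartan subgroup $T_0\subset K_0$. Write $\gg=\gk+\gs$ for the Cartan
decomposition. Fix a Borel -- de Siebenthal positive system $\Delta^+$
\cite{BoS}. Its simple system $\Psi$ has exactly one noncompact root $\nu$,
the maximal root $\mu$ has coefficient $2$ at $\nu$, and
$(\Psi\setminus\{\nu\})\cup\{-\mu\}$ is a simple system for $\gk$.
Dominance, highest weights and the half sums $\rho_\gg,\rho_\gk$ always
refer to the order given by $\Delta^+$.

Define $h\in\gt$ by $\nu(h)=1$ and $\psi(h)=0$ for the other simple roots,
and let $\Delta_i$ be the set of roots with $\alpha(h)=i$. The eigenspaces
of $h$ give
$$
\gk=\gu_{-2}+\gl+\gu_2,\qquad \gs=\gu_{-1}+\gu_1,\qquad
\gu_-:=\gu_{-1}+\gu_{-2}.
$$
Put $V=\gu_1$, $V^*=\gu_{-1}$, $d=\dim V$ and $s=\dim\gu_2$. In the simply
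connected complex group $G$, let $Q=LU_-$ be the parabolic subgroup with Lie
algebra $\gl+\gu_-$. Then $D=G_0/L_0$ is open in $G/Q$ and contains
$Y=K_0/L_0=K/(K\cap Q)$, which has dimension $s$.

Write $K_0=K_1\times K_2$, where $K_1$ is the simple factor having $\mu$ as
a root. The semisimple group $K_2$ has a simple system inside
$\Psi\setminus\{\nu\}$, so it centralizes $h$. Hence
\begin{equation}\label{hK1}
h \text{ lies in the complexified Lie algebra of } K_1 .
\end{equation}
All our bundles and representations descend to the image of $G_0$ in $G$,
so from now on we replace $G_0$ and its subgroups by their images. Modules
for $K$ or $L$ are direct sums of finite dimensional holomorphic
representations.

For a $K$--module $A$ put
$$
\overline A=A/\gu_{-2}A .
$$
If $A$ is irreducible, then $\overline A$ is the irreducible $L$--module
with the same highest weight. On it $h$ acts by a scalar, the largest
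eigenvalue of $h$ on $A$, which we call the {\em level} of $A$. Thus
$A\mapsto\overline A$ is exact and
\begin{equation}\label{faithful}
\Hom_K(B,A)=\Hom_L(\overline B,\overline A).
\end{equation}
A finite dimensional $(K\cap Q)$--module $R$ defines a homogeneous
holomorphic bundle on $Y$. We denote its sheaf of sections by $\cO(R)$ and
put $\Gamma(R)=H^0(Y,\cO(R))$. An $L$--module is regarded as a
$(K\cap Q)$--module on which $\gu_{-2}$ acts by zero.

Here are the three results that we quote. The Casimir elements
$\Omega_\gg$ and $\Omega_\gk$ are formed with the Killing form of $\gg$.

\begin{itemize}
\item[(A)] (Bott \cite{B}, Kostant \cite{Ko}.) Let $R$ be a finite
dimensional $L$--module whose highest weights are $\gk$--dominant. Then
$\overline{\Gamma(R)}\cong R$. For $q>0$ we have $H^q(Y,\cO(R))=0$, and
$\Hom_L(R,H_q(\gu_{-2},A))=0$ for every $K$--module $A$.

\item[(B)] (Casselman--Osborne \cite{CO}; see \cite[Chapter IV]{KV}.) Let
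$A$ be a $(\gg,L)$--module. The action of $\Omega_\gg$ on $A$ induces the
scalar $|\eta+\rho_\gg|^2-|\rho_\gg|^2$ on the $L$--isotypic component of
highest weight $\eta$ in $H_q(\gu_-,A)$. The same holds with
$(\gk,\gu_{-2})$ in place of $(\gg,\gu_-)$.

\item[(C)] (Harish--Chandra, Schmid; see \cite[Theorem 9.20]{Kn}.) Each
regular integral weight $\lambda$ is the Harish--Chandra parameter of a
discrete series representation. Its Harish--Chandra module $X_\lambda$
depends only on the orbit of $\lambda$ under the Weyl group of $\gk$, has
contragredient $X_{-\lambda}$, and has Casimir eigenvalue
$|\lambda|^2-|\rho_\gg|^2$. If $\lambda$ is dominant, then $X_\lambda$
contains the $K$--type of highest weight $\lambda+\rho_\gg-2\rho_\gk$, and
the highest weight of any other $K$--type is obtained from this one by
adding positive roots.
\end{itemize}

Let $\gamma$ be an integral weight of $\gg$ that is dominant for $\gl$. Let
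$E_\gamma$ be the irreducible $L$--module of highest weight $\gamma$, and
$\E_\gamma\to D$ the associated holomorphic bundle. We can write
$\gamma=\gamma_k=\gamma_0-k\nu^*$, where $\nu^*$ is the fundamental weight
belonging to $\nu$, $\langle\gamma_0,\nu\rangle=0$, and $k$ is an integer. As
in \cite{OW}, $k$ is called {\em sufficiently positive} if
\begin{equation}\label{neg}
\langle\gamma+\rho_\gg,\alpha\rangle<0
\quad\text{for all }\alpha\in\Delta_1\cup\Delta_2 .
\end{equation}
The {\em Borel -- de Siebenthal discrete series} consists of the
representations whose parameter $\lambda$ is integral, positive on
$\Delta_0\cap\Delta^+$ and negative on $\Delta_1\cup\Delta_2$. These
$\lambda$ are exactly the weights $\gamma+\rho_\gg$ with $\gamma$ as in
(\ref{neg}), and $\alpha=\nu$ shows that then $k>0$. We assume (\ref{neg})
for the rest of the paper.

\section{Negativity and Koszul Homology}\label{sec3}

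Define irreducible $L$--modules
\begin{equation}\label{PF}
P=E_\gamma^*\otimes\Lambda^{d+s}\gu_-
\qquad\text{and}\qquad
F=P\otimes\Lambda^dV=E_\gamma^*\otimes\Lambda^s\gu_{-2}.
\end{equation}
Let $w_\gl$ be the longest element of the Weyl group of $\gl$. The sum of
the roots in $\Delta_1\cup\Delta_2$ is $\rho_\gg+w_\gl\rho_\gg$, so the
highest weight $\xi$ of $P$ satisfies
\begin{equation}\label{xi}
\xi+\rho_\gg=-w_\gl(\gamma+\rho_\gg).
\end{equation}

\begin{lemma}\label{dominance}
The weight $\xi$ is $\gg$--dominant. Every highest weight $\eta$ of the
$L$--module $P\otimes V^{\otimes m}$ is $\gk$--dominant, and
$|\eta+\rho_\gg|>|\xi+\rho_\gg|$ if $m>0$.
\end{lemma}

\begin{proof}
The map $-w_\gl$ preserves $\Delta_0\cap\Delta^+$ and sends $\Delta_i$ to
$\Delta_{-i}$. By (\ref{neg}) and (\ref{xi}), the integral weight
$\xi+\rho_\gg$ is therefore strictly dominant, so $\xi$ is dominant.

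A highest weight vector in $P\otimes V^{\otimes m}$ has a nonzero component
along the highest weight line of $P$. Hence $\eta=\xi+\beta$, where $\beta$
is a sum of $m$ roots in $\Delta_1$. A root in $\Delta_1$ and a root in
$\Delta_2$ have nonnegative inner product, because their sum is neither zero
nor a root. So $\eta$ is nonnegative on $\Delta_2$, and it is
$\gl$--dominant by definition. Finally
$\langle\xi+\rho_\gg,\beta\rangle>0$ if $m>0$, which gives the inequality.
\end{proof}

The ideal $\gu_{-2}$ is central in $\gu_-$, with abelian quotient $V^*$. So
for any $(\gg,K)$--module $A$, the space $V^*$ acts on $\overline A$ by
commuting operators, and $H_*(V^*,\overline A)$ is the homology of the Koszul
complex $\Lambda^\bullet V^*\otimes\overline A$. For any $(\gg,L)$--module $A$,
the Hochschild--Serre spectral sequence of this ideal reads
\begin{equation}\label{ss}
E^1_{p,q}=\Lambda^pV^*\otimes H_q(\gu_{-2},A)\ \Longrightarrow\
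H_{p+q}(\gu_-,A).
\end{equation}

\begin{lemma}\label{collapse}
Let $R$ be an irreducible constituent of $P\otimes V^{\otimes m}$ for some
$m\geqq0$. Then, naturally in the $(\gg,K)$--module $A$,
$$
\Hom_L\bigl(R,H_p(\gu_-,A)\bigr)\cong
\Hom_L\bigl(R,H_p(V^*,\overline A)\bigr)\quad\text{for all }p .
$$
\end{lemma}

\begin{proof}
Apply the exact functor $\Hom_L(R,\cdot)$ to (\ref{ss}). The $E^1$ terms
become $\Hom_L(R\otimes\Lambda^pV,H_q(\gu_{-2},A))$. They vanish for $q>0$
by Lemma \ref{dominance} and (A). The row $q=0$ is the Koszul complex.
\end{proof}

\section{Generators and Relations for the Discrete Series}\label{sec4}

Put $W=\Gamma(F)$ and $W_-=\Gamma(V^*\otimes F)$. By Lemma \ref{dominance},
(A) applies to each of the modules
$$
S^m(V)\otimes F\qquad\text{and}\qquad
\Lambda^pV^*\otimes F\cong P\otimes\Lambda^{d-p}V .
$$
In particular $W$ is irreducible, with highest weight
$\xi+2\rho_\gg-2\rho_\gk$. Let $a$ be its level. Then the $K$--types of
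$W_-$ have level $a-1$, and those of $\Gamma(S^m(V)\otimes F)$ have level
$a+m$.

The exact sequence $0\to V^*\to\gs\to V\to0$ of $(K\cap Q)$--modules gives
the finite Koszul resolution
$$
\cdots\to S^{m-2}(\gs)\otimes\Lambda^2V^*\to S^{m-1}(\gs)\otimes V^*
\to S^m(\gs)\to S^m(V)\to0 .
$$
Tensor it with $F$ and pass to sheaves on $Y$. The $K$--modules $S^j(\gs)$
give trivial bundles, so by (A) none of these sheaves has higher cohomology.
Taking sections therefore preserves exactness, and we get an exact sequence
\begin{equation}\label{sections}
S^{m-1}(\gs)\otimes W_-\to S^m(\gs)\otimes W\to\Gamma(S^m(V)\otimes F)\to0 .
\end{equation}
For $m=1$ the first map is injective, and identifies $W_-$ with the sum of
the $K$--types of level $a-1$ in $\gs\otimes W$. For general $m$ it is
multiplication. Now define the $(\gg,K)$--module
$$
M=\bigl(U(\gg)\otimes_{U(\gk)}W\bigr)\big/\,U(\gg)W_- .
$$

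\begin{lemma}\label{universal}
Naturally in the $(\gg,K)$--module $A$, we have
$\Hom_{\gg,K}(M,A)\cong\Hom_L\bigl(P,H_d(V^*,\overline A)\bigr)$.
\end{lemma}

\begin{proof}
The top Koszul homology is $\Lambda^dV^*$ tensored with the subspace of
$\overline A$ killed by $V^*$. So the right side is the space of $L$--maps
$F\to\overline A$ whose image is killed by $V^*$. By (\ref{faithful}), the
$L$--maps $F=\overline W\to\overline A$ are the maps $\overline\phi$ with
$\phi\in\Hom_K(W,A)$. Such a $\phi$ extends to $M$, necessarily uniquely,
just when the map $x\otimes v\mapsto x\phi(v)$ kills $W_-$. By
(\ref{faithful}) again, this means that the induced map
$\overline{\gs\otimes W}\to\overline A$ kills $\overline{W_-}$.

Let $W^a$ be the $a$--eigenspace of $h$ in $W$. The $(a-1)$--eigenspace in
$\gs\otimes W$ is $V^*\otimes W^a+V\otimes\gu_{-2}W^a$, and its image in
$\overline{\gs\otimes W}$ is $\overline{W_-}$. In that quotient
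$x\otimes zv=[x,z]\otimes v$ for $z\in\gu_{-2}$, so $\overline{W_-}$ is the
image of $V^*\otimes W^a$ alone. Thus $\phi$ extends if and only if
$V^*\overline\phi(F)=0$.
\end{proof}

\begin{proposition}\label{count}
The module $M$ is isomorphic to $X:=X_{\xi+\rho_\gg}$. As a $K$--module it
is $\sum_{m\geqq0}\Gamma(S^m(V)\otimes F)$.
\end{proposition}

\begin{proof}
By (C), $X$ contains $W$ and has no $K$--type of level $a-1$. Being
irreducible, it is a quotient of $M$. Filter $M$ by the subspaces
$U_m(\gg)W$. By the Poincar\'e--Birkhoff--Witt theorem and (\ref{sections}),
the $m^{th}$ graded piece is a quotient of $\Gamma(S^m(V)\otimes F)$. Let
$M_m$ and $X_m$ denote the sums of the $K$--types of level $a+m$ in $M$ and
$X$. Then $M=\sum_{m\geqq0}M_m$, $X_0\cong W$, and there are surjections of
$L$--modules
\begin{equation}\label{onto}
S^m(V)\otimes F\to\overline M_m\to\overline X_m .
\end{equation}
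By (\ref{faithful}) it suffices to prove that they are bijective.

The Koszul complex of $\overline X$ splits under $h$ into the complexes
\begin{equation}\label{strand}
0\to\Lambda^dV^*\otimes\overline X_m\to
\Lambda^{d-1}V^*\otimes\overline X_{m-1}\to\cdots\to\overline X_{m-d}\to0 ,
\end{equation}
where $X_j=0$ for $j<0$. By (\ref{onto}), the term
$\Lambda^{d-p}V^*\otimes\overline X_{m-p}$ is a quotient of
$P\otimes\Lambda^pV\otimes S^{m-p}(V)$. So any irreducible $L$--module $R$
in the homology of (\ref{strand}) occurs in $P\otimes V^{\otimes m}$. By
Lemma \ref{collapse} it occurs in $H_*(\gu_-,X)$, and by (B) its highest
weight $\eta$ satisfies $|\eta+\rho_\gg|=|\xi+\rho_\gg|$. Lemma
\ref{dominance} now forces $m=0$.

Thus (\ref{strand}) is exact for $m>0$. Taking alternating sums of
dimensions gives
$$
(1-t)^d\sum_{m\geqq0}(\dim\overline X_m)\,t^m=\dim F .
$$
Hence $\dim\overline X_m=\dim S^m(V)\cdot\dim F$, and both maps in
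(\ref{onto}) are bijective.
\end{proof}

\section{Dolbeault Cohomology and $K_0$--types}\label{sec5}

Let $\cC$ be the space of right $L_0$--finite smooth functions on $G_0$, and
$\cA\subset\cC$ the space of right $K_0$--finite ones. We let $\gg$ act on
both by right differentiation. The group $G_0$ acts on both by left
translation, and the two actions commute.

\begin{proposition}\label{dolbeault}
There is an isomorphism
$H^s(D,\cO(\E_\gamma))\cong\Hom_{\gg,K}(M,\cA)$ that commutes with the left
actions of $G_0$ and $\gg$.
\end{proposition}

\begin{proof}
Pulled back to $G_0$, the Dolbeault complex of $\E_\gamma$ is
$(\Lambda^j\gu_-^*\otimes\cC\otimes E_\gamma)^L$, with $\overline\partial$
the Lie algebra coboundary for $\gu_-$. Contraction with
$\Lambda^{d+s}\gu_-$ (Poincar\'e duality for the nilpotent algebra $\gu_-$)
turns it into the chain complex $\Hom_L(P,\Lambda^{d+s-j}\gu_-\otimes\cC)$.
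Therefore
$$
H^s(D,\cO(\E_\gamma))\cong\Hom_L\bigl(P,H_d(\gu_-,\cC)\bigr).
$$
If we may replace $\cC$ by $\cA$ here, then Lemma \ref{collapse} with $R=P$
and Lemma \ref{universal} finish the proof. Their naturality gives the
equivariance.

To justify the replacement, expand $f\in\cC$ in its Fourier series
$\sum f_\tau$ under the right action of $K_0$. The series converges
absolutely in $C^\infty(G_0)$, and the eigenvalues $c_\tau$ of $\Omega_\gk$
tend to infinity. So for every scalar $c$ the operator $\Omega_\gk-c$ is
invertible on $\cC/\cA$, with inverse
$f\mapsto\sum_{c_\tau\ne c}(c_\tau-c)^{-1}f_\tau$. It is then invertible on
$H_*(\gu_{-2},\cC/\cA)$ as well, and (B) for $\gk$ shows that this homology
is zero. By (\ref{ss}), $H_*(\gu_-,\cC/\cA)=0$. Hence
$H_*(\gu_-,\cA)\cong H_*(\gu_-,\cC)$.
\end{proof}

Let $\lambda_k=\gamma_k+\rho_\gg$, and let $\pi_{\lambda_k}$ denote the
representation of $G_0$ on $H^s(D,\cO(\E_{\gamma_k}))$. We can now prove the
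theorem of \O rsted and Wolf.

\begin{theorem}\label{main}
Let $k$ be sufficiently positive.
\begin{enumerate}
\item The $K_0$--finite vectors of $\pi_{\lambda_k}$ form the
Harish--Chandra module $X_{\lambda_k}$. As $\gamma_0$ and $k$ vary, these
representations are exactly the Borel -- de Siebenthal discrete series.
\item As a $K$--module,
$X_{\lambda_k}\cong\sum_{m\geqq0}
H^s\bigl(Y,\cO(\E_{\gamma_k}\otimes S^m(V^*))\bigr)$.
\item The representation $\pi_{\lambda_k}$ is $K_1$--admissible, hence
$K_0$--admissible.
\item The summand $H^s(Y,\cO(\E_{\gamma_k}))$ is irreducible, is the lowest
$K_0$--type, and has multiplicity $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{count} and \ref{dolbeault}, $\pi_{\lambda_k}$ is the
representation on $\Hom_{\gg,K}(X,\cA)$. Send a homomorphism $\Phi$ to the
linear functional $x\mapsto\Phi(x)(1)$ on $X$. This map commutes with $\gg$
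and $K_0$.

It is injective. Indeed, each $\Phi(x)$ is a finite sum of eigenfunctions of
the elliptic operator $\Omega_\gg-2\Omega_\gk$, so it is real analytic. Its
derivatives at $1$ are the numbers $\Phi(ux)(1)$ with $u\in U(\gg)$, and $G_0$
is connected. The image contains every $K_0$--finite functional. For such a
functional is $x\mapsto(x,v)$ with $v\in X$, in the inner product of the
discrete series representation, and it comes from the matrix coefficients
$\Phi(x)(g)=(gx,v)$.

So the $K_0$--finite vectors of $\pi_{\lambda_k}$ form the contragredient of
$X$. By (C) and (\ref{xi}) this is
$X_{-\xi-\rho_\gg}=X_{w_\gl\lambda_k}=X_{\lambda_k}$. With the description
of the parameters after (\ref{neg}), this proves (1).

The canonical bundle of $Y$ has fiber $\Lambda^s\gu_{-2}$. By (\ref{PF})
and Serre duality,
$$
\Gamma(S^m(V)\otimes F)^*\cong
H^s\bigl(Y,\cO(\E_{\gamma_k}\otimes S^m(V^*))\bigr).
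$$
Thus (2) is the dual of Proposition \ref{count}.

By (\ref{hK1}), the level of a $K$--type is determined by its $K_1$--type.
Hence the finite dimensional spaces $X_m$ have no $K_1$--type in common for
different $m$, and neither do their duals. This proves (3). It also shows
that the irreducible module $W^*=H^s(Y,\cO(\E_{\gamma_k}))$ occurs just once.

Finally, the highest weight $\eta$ of a $K$--type in $X_m$ satisfies
$\eta+2\rho_\gk=\xi+2\rho_\gg+\beta$, with $\beta$ a sum of $m$ roots in
$\Delta_1$. As $\xi$ is dominant, $|\eta+2\rho_\gk|$ is smallest exactly when
$m=0$. This norm is the same for a $K$--type and its dual, so $W^*$ is the
lowest $K_0$--type. This proves (4).
\end{proof}

\begin{remark}
The isomorphism of Proposition \ref{dolbeault} takes the
$\Lambda^dV^*$--component of a cocycle and projects it to the $W$--isotypic
subspace of $C^\infty(G_0)$. This operation is continuous on cocycles, and
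its kernel is the space of coboundaries. So $\overline\partial$ has closed
range in degree $s$, and $\pi_{\lambda_k}$ is a Fr\'echet representation.
\end{remark}

\begin{remark}
In the quaternionic case $K_1=Sp(1)$ and $h$ is the coroot of $\mu$, so
$a=-\gamma(h)-2$. The $m^{th}$ summand in Theorem \ref{main} is then the
$(K_1\times K_2)$--module
$S^{a+m}(\C^2)\boxtimes\bigl(E_\gamma\otimes S^m(V^*)\bigr)$. For line
bundles this is the decomposition found by Gross and Wallach \cite{GW}.
\end{remark}

\end{document}
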